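\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\bdiag}{bdiag}
\DeclareMathOperator{\mixN}{mixN}
\newcommand{\toD}{\overset{D}{\rightarrow}}

\begin{document}

\title{A Short Proof of the Limit Theorems for Penalized Quasi-Likelihood Estimation in Generalized Linear Mixed Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penalized quasi-likelihood (PQL) fits a generalized linear mixed model by maximizing one concave function of the fixed and random effects. For independent clusters of growing number and size, Ning, Hui and Welsh showed that the estimator is asymptotically normal given the random effects, and that unconditionally its prediction gap can have a normal scale-mixture limit. We give a short proof of their five theorems. It rests on a deterministic inequality for a single cluster, which bounds both the estimation error and the Taylor remainder. No preliminary consistency argument is needed, and the Hessian of the full objective is never inverted. The proof also removes a moment condition, and frees the unconditional results for the random effects and the linear predictor from restrictions on the relative growth rates.
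\end{abstract}

\section{Introduction}

In a generalized linear mixed model (GLMM), observations from the same cluster share a random effect, which has to be integrated out to form the likelihood. The penalized quasi-likelihood (PQL) method of \citet{BC} avoids the integral by treating the random effects as parameters with a quadratic penalty. This makes computation easy, but it complicates large sample theory, because the number of parameters grows with the number of clusters $m$.

When the average cluster size $n$ also grows, limit distributions for estimators based on the marginal likelihood are given by \citet{JWB} and \citet{GML}, and for predictors in linear mixed models by \citet{LW}. Consistency of PQL and closely related estimators is studied by \citet{JJC}, \citet{V} and \citet{HMW}. The distribution theory for PQL is due to \citet{NHW}, henceforth NHW. Their Theorem~1 is conditional on the random effects, while their Theorems~2--5 and Corollary~1 are unconditional. Their proof, the only one we know of, first establishes consistency in the maximum norm, separately in each regime. It then inverts the Hessian of growing dimension through block and Woodbury formulas, and controls the Taylor remainder by tracking the entries of a matrix geometric series under different growth rates.

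This article replaces those three stages by one calculation. We multiply the estimating equation of a cluster by the error in its total coefficient, that is, its fixed plus random effect. The resulting inequality shows that this error equals the usual standardized score up to a term of order $n^{-1}$. The other clusters enter the inequality only through the working penalty and the fixed effects estimator, and the latter is exactly the average of the estimated total coefficients. Averaging the inequality therefore closes the argument, in both regimes and for all growth rates at once. The theorems then follow from the classical central limit theorems.

Several ingredients have precedents. NHW observe that the estimated random effects sum to zero, and we follow them in passing from conditional normality to a mixture by dominated convergence. Working with total coefficients is the hierarchical centring of \citet{GSC}. In multi-task learning, \citet{EP} express the shared coefficient through the average of the task coefficients, and \citet{DW} view each task's estimate as a perturbation of its separate fit. Averaging expansions with remainders of order $n^{-1}$ is familiar from distributed estimation \citep{ZDW,RN}, and using convexity in place of a consistency proof is in the spirit of \citet{HP}. We use no result from any of these papers.

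Section~2 sets out the model. Sections~3 and~4 state the conditional and unconditional theorems, numbered as in the arXiv version of NHW. Section~5, which is not needed for those theorems, extends them to Poisson and Bernoulli responses, and Section~6 concludes. Complete proofs follow in the Supplementary Material.

\section{Generalized Linear Mixed Models}

There are $m$ independent clusters, and cluster $i$ has responses $y_{i1},\ldots,y_{in_i}$. Put $N=\sum_i n_i$, $n=N/m$, $n_L=\min_i n_i$ and $n_U=\max_i n_i$. As in the theorems of NHW, every covariate has both a fixed and a random effect. The covariate vectors $x_{ij}\in\mathbb{R}^p$ are non-random, $p$ is fixed, and $X_i$ is the matrix with rows $x_{ij}^\top$. A dot marks a true value, a bar marks an average over the $m$ clusters, and $\|\cdot\|$ is the Euclidean or the corresponding operator norm.

The random effects $\dot b_i$ are independent $N(0,\dot G)$ vectors, with average $\bar b$. Given $\dot b=(\dot b_1,\ldots,\dot b_m)$, the responses are independent with densities
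\[
\exp\big[\{y_{ij}\dot\eta_{ij}-a(\dot\eta_{ij})\}/\dot\phi+c(y_{ij},\dot\phi)\big],
\qquad \dot\eta_{ij}=x_{ij}^\top(\dot\beta+\dot b_i).
\]
A normal linear predictor can take any real value, so $a$ is defined on $\mathbb{R}$. The residuals $\varepsilon_{ij}=y_{ij}-a'(\dot\eta_{ij})$ of cluster $i$ form a vector $\varepsilon_i$ with conditional mean zero and conditional covariance $\dot\phi V_i$, where $V_i=\diag\{a''(\dot\eta_{i1}),\ldots,a''(\dot\eta_{in_i})\}$.

Let $\hat G$ and $\hat\phi$ be working values of $\dot G$ and $\dot\phi$, which may depend on all the data, and put $P=\hat\phi\hat G^{-1}$. The PQL estimator $\hat\theta$ of $\theta=(\beta,b_1,\ldots,b_m)$ maximizes
\begin{equation}\label{eq:Q}
Q(\theta)=\sum_{i,j}\{y_{ij}\eta_{ij}-a(\eta_{ij})\}-\frac12\sum_i b_i^\top Pb_i,
\qquad \eta_{ij}=x_{ij}^\top(\beta+b_i).
\end{equation}
Up to an additive constant, this is the objective of NHW multiplied by $\hat\phi$. Differentiating in $b_i$ gives
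\begin{equation}\label{eq:score}
\sum_j x_{ij}\{y_{ij}-a'(\hat\eta_{ij})\}=P\hat b_i,\qquad i=1,\ldots,m.
\end{equation}
Differentiating in $\beta$ shows that the left sides of \eqref{eq:score} sum to zero. Since $P$ is positive definite, $\sum_i\hat b_i=0$. In terms of the errors in the total coefficients,
\[
u_i=(\hat\beta+\hat b_i)-(\dot\beta+\dot b_i),
\]
we therefore have the exact identities
\begin{equation}\label{eq:exact}
\hat\beta-\dot\beta=\bar b+\bar u,\qquad \hat b_i-\dot b_i=u_i-\bar u-\bar b .
\end{equation}

\section{Conditional on Random Effects}

For each cluster, define
\[
J_i=X_i^\top V_iX_i,\qquad s_i=J_i^{-1}X_i^\top\varepsilon_i,\qquad
\dot H_i=n_i\dot\phi J_i^{-1}=\Var(n_i^{1/2}s_i\mid\dot b).
\]
Let $A=[A_f,A_r]$ be a $q\times(m+1)p$ matrix, where $q$ is fixed and $A_f$ has $p$ columns. We require the finite selection property: for some fixed $k$, only the first $(k+1)p$ columns can be non-zero, and these columns converge. Put $D_r=\bdiag(n_1^{1/2}I_p,\ldots,n_m^{1/2}I_p)$ and $D=\bdiag(N^{1/2}I_p,D_r)$, where $\bdiag$ forms a block-diagonal matrix.

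As in NHW, all limits are taken as $m,n_L\to\infty$ with $n_U=O(n_L)$. Thus $n_L$, $n$ and all the $n_i$ have the same order. The conditions are the following.

\begin{enumerate}
\item[(C1)] The function $a$ has three continuous derivatives, and for some $c_0\in(0,1]$ we have $c_0\le a''\le c_0^{-1}$ and $|a'''|\le c_0^{-1}$.
\item[(C2)] Each $X_i$ has rank $p$, and $\|x_{ij}\|\le C_1$ for a constant $C_1$. There are positive definite matrices $\dot K_i$ and $\dot K$ such that $\dot H_i\to\dot K_i$ for each fixed $i$, and $m^{-1}\sum_i(n/n_i)\dot H_i\to\dot K$.
\item[(C3)] In the conditional regime, $\sup_i\|\dot b_i\|<\infty$.
\item[(C4)] The matrix $\hat G$ is symmetric positive definite, $\hat\phi>0$, and both $\hat G^{-1}$ and $\hat\phi$ are $O_p(1)$.
\end{enumerate}

Conditions (C1), (C2) and (C4) are implied by those with the same labels in NHW. Their fourth moment condition (C5) is not needed, and we assume no uniformity in $i$ for the convergence of $\dot H_i$. Under these conditions $Q$ is strongly concave, because the quadratic form $c_0\sum_i\|X_i(\beta+b_i)\|^2+\sum_i b_i^\top Pb_i$ is positive definite. Hence $\hat\theta$ exists and is unique.

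Condition (C3) is the compactness assumption of NHW, read as a bound on the coordinates that does not depend on $m$. Some such control is necessary. In a balanced normal random intercept model with $P=1$, the conditional mean of $\hat b_1-(\dot b_1-\bar b)$ is $-(\dot b_1-\bar b)/(n+1)$, which is arbitrarily large if the $\dot b_i$ are unrestricted. A weaker sufficient condition is noted at the end of Section~\ref{sec:proof1}.

\subsection{Main Result for the Conditional Regime}

The identities \eqref{eq:exact} suggest centring the estimator at
\[
\dot\theta^*=(\dot\beta+\bar b,\ \dot b_1-\bar b,\ \ldots,\ \dot b_m-\bar b).
\]
Write $\Omega=\lim A\bdiag(\dot K,\dot K_1,\ldots,\dot K_m)A^\top$.

\begin{theorem}\label{thm:cond}
Let (C1)--(C4) hold, and let $m/n_L\to0$. Given $\dot b$,
\begin{enumerate}
\item[(a)] $\|\hat\theta-\dot\theta^*\|=O_p\{(m/n)^{1/2}\}$, and in particular $\|\hat\theta-\dot\theta^*\|_\infty=o_p(1)$;
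\item[(b)] $AD(\hat\theta-\dot\theta^*)\toD N(0,\Omega)$.
\end{enumerate}
\end{theorem}

The theorem comes from the expansions
\begin{equation}\label{eq:exp}
u_i=s_i+O_p(n^{-1})\quad\text{for fixed }i,\qquad \bar u=\bar s+O_p(n^{-1}),
\end{equation}
which Lemma~\ref{lem:exp} establishes however $m$ and $n$ are related. The assumption $m/n_L\to0$ makes the second remainder smaller than $N^{-1/2}$, the order of $\bar s$.

\section{Unconditional Regime}

Now let $\dot b$ be random. The limits in (C2) are then taken almost surely, and $\dot K_i$ is a function of $\dot b_i$. (Convergence in probability reduces to this case along subsequences.) The expansions \eqref{eq:exp} still hold, and together with \eqref{eq:exact} they give
\begin{subequations}
\begin{align}
\hat\beta-\dot\beta&=\bar b+O_p(N^{-1/2}+n^{-1}),\label{eq:fix}\\
\hat b_i-\dot b_i&=s_i-\bar b+O_p(N^{-1/2}+n^{-1}).\label{eq:gap}
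\end{align}
\end{subequations}

\subsection{Fixed Effects}

\begin{theorem}\label{thm:fix}
Let (C1), (C2) and (C4) hold, and let $m/n_L^2\to0$. Unconditionally, $m^{1/2}(\hat\beta-\dot\beta)\toD N(0,\dot G)$.
\end{theorem}

NHW assume $m/n_L^2\to0$ in all their unconditional theorems. The remaining results of this section do without it.

\subsection{Estimators of the Random Effects}

\begin{theorem}\label{thm:ran}
Let (C1), (C2) and (C4) hold. Unconditionally, $A_r(\hat b-\dot b)\to0$ in probability.
\end{theorem}

\subsection{Prediction Gap}

Write $\mixN\{0,\Sigma(b),F_b\}$ for the law of a vector that is $N\{0,\Sigma(b)\}$ given $b$, when $b$ has law $F_b$, and write $*$ for convolution. The terms $s_i$ and $\bar b$ in \eqref{eq:gap} have orders $n^{-1/2}$ and $m^{-1/2}$, so the prediction gap $\hat b_i-\dot b_i$ has three possible limits.

\begin{theorem}\label{thm:gap}
Let (C1), (C2) and (C4) hold, and fix $i$. Unconditionally,
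\begin{enumerate}
\item[(a)] $n_i^{1/2}(\hat b_i-\dot b_i)\toD\mixN(0,\dot K_i,F_{\dot b_i})$ when $m/n_i\to\infty$;
\item[(b)] $n_i^{1/2}(\hat b_i-\dot b_i)\toD\mixN(0,\dot K_i,F_{\dot b_i})*N(0,\gamma_i^{-1}\dot G)$ when $m/n_i\to\gamma_i\in(0,\infty)$;
\item[(c)] $m^{1/2}(\hat b_i-\dot b_i)\toD N(0,\dot G)$ when $m/n_i\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gap}
Let (C1), (C2) and (C4) hold, and let $m/n_L\to\infty$. Unconditionally, $A_rD_r(\hat b-\dot b)\toD\mixN(0,\Omega_r,F_{\dot b})$, where $\Omega_r=\lim A_r\bdiag(\dot K_1,\ldots,\dot K_m)A_r^\top$.
\end{corollary}

\subsection{Linear Predictor}

\begin{theorem}\label{thm:lin}
Let (C1), (C2) and (C4) hold, and fix $i$ and $x\in\mathbb{R}^p$. Unconditionally,
\[
n_i^{1/2}x^\top(\hat\beta+\hat b_i-\dot\beta-\dot b_i)\toD\mixN(0,x^\top\dot K_ix,F_{\dot b_i}).
\]
\end{theorem}

NHW obtain this when $m/n_L^2\to0$ and $m/n_U^{1/2}\to\infty$. Neither restriction arises here, because the left side is $n_i^{1/2}x^\top u_i$ and we expand $u_i$ directly.

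\section{Poisson and Bernoulli Responses}

Condition (C1) bounds $a''$ away from zero on the whole line, which fails for Poisson and Bernoulli responses. The proof also works under the following local version, in which the domain of $a$ may be any interval.

\begin{enumerate}
\item[(C1$'$)] There are a constant $r\in(0,1]$ and a fixed measurable function $\kappa:\mathbb{R}^p\to(0,1]$ such that (C1) holds on each interval $I_{ij}=[\dot\eta_{ij}-r,\dot\eta_{ij}+r]$ with $\kappa_i=\kappa(\dot b_i)$ in place of $c_0$. Moreover, $\sup_iE(\kappa_i^{-t})<\infty$ for all $t>0$.
\end{enumerate}

In the conditional regime, the last requirement means $\inf_i\kappa_i>0$. For $a(\eta)=e^\eta$ and $a(\eta)=\log(1+e^\eta)$ we have $e^{-|\eta|}/4\le a''(\eta)\le e^{|\eta|}$ and $|a'''|\le a''$. So under (C2) and (C3), both families satisfy (C1$'$) in both regimes, with $r=1$ and $\kappa(b)=\frac14\exp\{-1-C_1(\|\dot\beta\|+\|b\|)\}$. Put
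\[
\tau_i=\|(X_i^\top X_i)^{-1}\|.
\]

\begin{theorem}\label{thm:local}
Replace (C1) by (C1$'$). Then Theorem~\ref{thm:cond} remains true. If $\sum_i\tau_i^2\to0$, so do Theorems~\ref{thm:fix}--\ref{thm:lin} and Corollary~\ref{cor:gap}. In each case $\hat\theta$ exists and is unique with probability tending to one.
\end{theorem}

When the eigenvalues of $X_i^\top X_i/n_i$ are uniformly bounded away from zero, the condition $\sum_i\tau_i^2\to0$ reduces to the rate $m/n_L^2\to0$ used by NHW.

\section{Discussion}

The proof is short because it studies the total coefficients. The data in a cluster determine $\beta+b_i$, whereas only the penalty separates $\beta$ from $b_i$. This weakly determined direction is what makes the full Hessian delicate to invert, and the identities \eqref{eq:exact} account for it exactly. The main inequality holds for every data set, so dependence of $\hat G$ and $\hat\phi$ on the data causes no extra work. Under (C1), the random effects need only be independent and identically distributed with mean zero and finite covariance.

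The argument uses the canonical link and the fact that each covariate has both a fixed and a random effect. Covariates with only a fixed effect would couple the clusters in a further way, and we do not treat them.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\noindent{\LARGE Supplementary Material}

\section{Proofs for Consistency and the Remainder Term}

Recall that $\tau_i=\|(X_i^\top X_i)^{-1}\|$, which is non-random. Let $\Pi_i$ be the orthogonal projection onto the column space of $X_i$, and put
\[
\delta=\hat\beta-\dot\beta,\qquad
L=(1+\|P\|)(1+\|\delta\|^2),\qquad
T_i=1+\|\Pi_i\varepsilon_i\|^2+\|\dot b_i\|^2 .
\]

\begin{lemma}\label{lem:det}
Under (C1), (C2) and (C4), for every data set and every $i$,
\[
\|u_i\|^2\le c_0^{-2}L\,\tau_iT_i,\qquad
\|u_i-s_i\|\le(1+C_1)c_0^{-4}L\,\tau_iT_i .
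\]
\end{lemma}

\begin{proof}
Write $\|z\|_P^2=z^\top Pz$. Let $v=X_iu_i$, and let $d$ have entries $d_j=a'(\dot\eta_{ij}+v_j)-a'(\dot\eta_{ij})$. Equation \eqref{eq:score} reads
\begin{equation}\label{eq:one}
X_i^\top d+P\hat b_i=X_i^\top\varepsilon_i .
\end{equation}
Multiply it by $2u_i^\top$. Since $a''\ge c_0$, $\hat b_i-u_i=\dot b_i-\delta$ and $\Pi_iv=v$, the three terms satisfy
\begin{align*}
2v^\top d&\ge2c_0\|v\|^2,\\
2u_i^\top P\hat b_i&\ge\|\hat b_i\|_P^2-\|\dot b_i-\delta\|_P^2,\\
2v^\top\varepsilon_i&\le c_0\|v\|^2+c_0^{-1}\|\Pi_i\varepsilon_i\|^2 .
\end{align*}
Combining these, and using $\|\dot b_i-\delta\|^2\le(1+\|\dot b_i\|^2)(1+\|\delta\|^2)$, we obtain
\begin{equation}\label{eq:key}
c_0\|v\|^2+\|\hat b_i\|_P^2\le c_0^{-1}\|\Pi_i\varepsilon_i\|^2+\|\dot b_i-\delta\|_P^2\le c_0^{-1}LT_i .
\end{equation}
The first claim follows because $\|u_i\|^2\le\tau_i\|v\|^2$.

For the second claim, rearrange \eqref{eq:one} as
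\[
J_i(s_i-u_i)=X_i^\top(d-V_iv)+P\hat b_i .
\]
Taylor's theorem gives $|d_j-a''(\dot\eta_{ij})v_j|\le c_0^{-1}v_j^2$. Hence, by \eqref{eq:key} and $\|P\|\le c_0^{-1}LT_i$,
\[
\|X_i^\top(d-V_iv)\|\le C_1c_0^{-1}\|v\|^2\le C_1c_0^{-3}LT_i,\qquad
\|P\hat b_i\|\le\|P\|^{1/2}\|\hat b_i\|_P\le c_0^{-1}LT_i .
\]
Multiplying the sum of these bounds by $\|J_i^{-1}\|\le c_0^{-1}\tau_i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:exp}
Under (C1)--(C4), in either regime,
\begin{enumerate}
\item[(a)] $\bar\tau=O(n^{-1})$, and $\tau_i=O(n^{-1})$ for each fixed $i$;
\item[(b)] $m^{-1}\sum_i\|u_i\|^2=O_p(n^{-1})$, the expansions \eqref{eq:exp} hold, and $\bar s=O_p(N^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $a''\le c_0^{-1}$ gives
\begin{equation}\label{eq:tau}
c_0\tau_i\le\tr(J_i^{-1})=\tr(\dot H_i)/(\dot\phi n_i),
\end{equation}
so (a) follows from (C2).

Next, $E(\|\Pi_i\varepsilon_i\|^2\mid\dot b)=\dot\phi\tr(\Pi_iV_i)\le p\dot\phi/c_0$. Also, $E\|\dot b_i\|^2$ is uniformly bounded: by (C3) in the conditional regime, and because it equals $\tr\dot G$ in the unconditional one. So the means of the $T_i$ are uniformly bounded, and $\bar b=O_p(1)$. By (a) and Markov's inequality,
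\begin{equation}\label{eq:markov}
m^{-1}\sum_i\tau_iT_i=O_p(n^{-1}),\qquad \tau_iT_i=O_p(n^{-1})\quad\text{for fixed }i.
\end{equation}
Now $\delta=\bar b+\bar u$ by \eqref{eq:exact}, and $\|P\|=O_p(1)$ by (C4). Averaging the first bound of Lemma~\ref{lem:det} therefore yields
\[
\|\delta\|^2\le2\|\bar b\|^2+2m^{-1}\sum_i\|u_i\|^2\le2\|\bar b\|^2+(1+\|\delta\|^2)\,O_p(n^{-1}).
\]
With probability tending to one the last factor is below $1/2$, and then $\|\delta\|^2\le4\|\bar b\|^2+1$. Thus $L=O_p(1)$. Substituting this and \eqref{eq:markov} into Lemma~\ref{lem:det} gives the bound on $m^{-1}\sum_i\|u_i\|^2$ and both expansions in \eqref{eq:exp}.

Finally, given $\dot b$ the $s_i$ are independent and centred, so
\[
E\|\bar s\|^2=\dot\phi\,m^{-2}\sum_iE\tr(J_i^{-1})\le p\dot\phi\,\bar\tau/(c_0m)=O(N^{-1}).\qedhere
\]
\end{proof}

\section{Proofs of Distributional Results}\label{sec:dist}

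It remains to find the limits of the linear terms. We use Lyapunov's theorem in the following form: a sum of independent centred vectors of fixed dimension tends in law to $N(0,\Sigma)$ if its covariance tends to $\Sigma$ and the sum of the fourth moments of their norms tends to zero.

\begin{lemma}\label{lem:clt}
Assume (C1) and condition on $\dot b$. Let $S=\sum_{i,j}w_{ij}\varepsilon_{ij}$, where the $w_{ij}$ are non-random vectors of fixed dimension. If $\max_{i,j}\|w_{ij}\|\to0$ and $\Var(S)\to\Sigma$, then $S\toD N(0,\Sigma)$.
\end{lemma}

\begin{proof}
By the form of the density and Taylor's theorem,
\begin{equation}\label{eq:mgf}
\log E\exp(t\varepsilon_{ij}/\dot\phi)
=\{a(\dot\eta_{ij}+t)-a(\dot\eta_{ij})-ta'(\dot\eta_{ij})\}/\dot\phi
\le t^2/(2c_0\dot\phi).
\end{equation}
Taking $t=\pm1$ shows that $E\varepsilon_{ij}^4$ is uniformly bounded. Moreover, $\dot\phi c_0\sum\|w_{ij}\|^2\le\tr\Var(S)=O(1)$. Hence $\sum E\|w_{ij}\varepsilon_{ij}\|^4=O(\max\|w_{ij}\|^2)\to0$.
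\end{proof}

\subsection{Proof of Theorem 1}\label{sec:proof1}

By \eqref{eq:exact}, $\hat\theta-\dot\theta^*=(\bar u,u_1-\bar u,\ldots,u_m-\bar u)$. Its squared norm is at most $\sum_i\|u_i\|^2$, which is $O_p(m/n)$ by Lemma~\ref{lem:exp}. This proves (a).

For (b), take $k$ as in the finite selection property. By Lemma~\ref{lem:exp} and $m/n\to0$, the first $k+1$ blocks of $D(\hat\theta-\dot\theta^*)$ equal $S+o_p(1)$, where
\[
S=(N^{1/2}\bar s,\ n_1^{1/2}s_1,\ \ldots,\ n_k^{1/2}s_k).
\]
The diagonal blocks of $\Var(S)$ are $m^{-1}\sum_i(n/n_i)\dot H_i$ and $\dot H_1,\ldots,\dot H_k$. The only other non-zero blocks are the covariances $\{n/(mn_i)\}^{1/2}\dot H_i$ between $N^{1/2}\bar s$ and $n_i^{1/2}s_i$, and these tend to zero. So $\Var(S)\to\bdiag(\dot K,\dot K_1,\ldots,\dot K_k)$.

The coefficient of $\varepsilon_{ij}$ in $s_i$ has norm at most $C_1\tau_i/c_0$, and $\tau_i\le m\bar\tau$. The coefficients in the first block of $S$ are therefore uniformly $O(N^{1/2}\bar\tau)=O\{(m/n)^{1/2}\}$, and those in the other $k$ blocks are $O(n^{-1/2})$. Lemma~\ref{lem:clt} and Slutsky's theorem give (b). \qed

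\medskip
Condition (C3) was used only to ensure that $\bar b=O(1)$ and $m^{-1}\sum_i\tau_i\|\dot b_i\|^2=O(n^{-1})$. If $\max_i\tau_i=O(n^{-1})$, both hold for almost every sequence of normal random effects, by the strong law of large numbers.

\subsection{Proofs of Theorems 2--5 and Corollary 1}

Fix $k$. For almost every $\dot b$, Lemma~\ref{lem:clt} applies to $(n_1^{1/2}s_1,\ldots,n_k^{1/2}s_k)$, whose coefficients are $O(n^{-1/2})$. Its conditional characteristic function thus tends to $\prod_{i\le k}\exp(-t_i^\top\dot K_it_i/2)$. By dominated convergence and independence of the $\dot b_i$, its unconditional characteristic function tends to $\prod_{i\le k}E\exp(-t_i^\top\dot K_it_i/2)$.

Also, $m^{1/2}\bar b=m^{-1/2}\sum_{i>k}\dot b_i+o_p(1)$. The leading term is independent of the first $k$ clusters and tends in law to $N(0,\dot G)$. Therefore
\begin{equation}\label{eq:joint}
(m^{1/2}\bar b,\ n_1^{1/2}s_1,\ \ldots,\ n_k^{1/2}s_k)\toD(\zeta_0,\zeta_1,\ldots,\zeta_k),
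\end{equation}
where the $\zeta_i$ are independent, $\zeta_0\sim N(0,\dot G)$, and $\zeta_i\sim\mixN(0,\dot K_i,F_{\dot b_i})$ for $i\ge1$.

Lemma~\ref{lem:exp} and \eqref{eq:exact} give \eqref{eq:fix} and \eqref{eq:gap}. Each result now follows from \eqref{eq:joint} and Slutsky's theorem.

\emph{Theorem~\ref{thm:fix}.} By \eqref{eq:fix}, $m^{1/2}(\hat\beta-\dot\beta)=m^{1/2}\bar b+O_p(n^{-1/2}+m^{1/2}/n)\toD\zeta_0$.

\emph{Theorem~\ref{thm:ran}.} By \eqref{eq:gap}, $\hat b_i-\dot b_i=O_p(n^{-1/2}+m^{-1/2})$ for each $i\le k$.

\emph{Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}.} By \eqref{eq:gap}, jointly for $i\le k$,
\[
n_i^{1/2}(\hat b_i-\dot b_i)=n_i^{1/2}s_i-(n_i/m)^{1/2}\,m^{1/2}\bar b+o_p(1).
\]
The limit is $\zeta_i$ in case (a) and $\zeta_i-\gamma_i^{-1/2}\zeta_0$ in case (b). In case (c), multiplying by $(m/n_i)^{1/2}$ gives the limit $-\zeta_0$. If $m/n_L\to\infty$, the joint limit is $(\zeta_1,\ldots,\zeta_k)\sim\mixN\{0,\bdiag(\dot K_1,\ldots,\dot K_k),F_{\dot b}\}$, and applying $A_r$ proves the corollary.

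\emph{Theorem~\ref{thm:lin}.} By \eqref{eq:exp}, $n_i^{1/2}x^\top u_i=n_i^{1/2}x^\top s_i+O_p(n^{-1/2})\toD x^\top\zeta_i$. \qed

\section{Proof of Theorem 6}

We apply the preceding proofs to a modified objective, and then show that the modification leaves the maximizer unchanged.

Let $a_{ij}$ agree with $a$ on $I_{ij}$, and continue it beyond each endpoint by the second order Taylor polynomial of $a$ at that endpoint. On the whole line, $\kappa_i\le a_{ij}''\le\kappa_i^{-1}$, and $a_{ij}''$ is Lipschitz with constant $\kappa_i^{-1}$. Replace $a(\eta_{ij})$ by $a_{ij}(\eta_{ij})$ in \eqref{eq:Q}. The new objective $\tilde Q$ is strongly concave. Denote its maximizer by $\tilde\theta$, and define $\tilde u_i$ and $\tilde L$ from it as before. The quantities $\varepsilon_i$, $J_i$ and $s_i$ are unchanged, and \eqref{eq:exact} holds for $\tilde\theta$. The proof of Lemma~\ref{lem:det} uses only the stated properties of $a_{ij}$ within cluster $i$, so
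\begin{equation}\label{eq:local}
\max(\|\tilde u_i\|^2,\|\tilde u_i-s_i\|)\le(1+C_1)\tilde L\,\tau_iT_i^*,\qquad T_i^*=\kappa_i^{-4}T_i .
\end{equation}

\emph{Moments.} Inequality \eqref{eq:mgf} holds for $|t|\le r$ with $\kappa_i$ in place of $c_0$. Taking $t=\pm r\kappa_i^{1/2}$ gives $E(\varepsilon_{ij}^4\mid\dot b)\le C\kappa_i^{-2}$, where $C$ depends only on $r$ and $\dot\phi$. For any non-random unit vector $e$, expanding the fourth power gives $E\{(e^\top\varepsilon_i)^4\mid\dot b\}\le3C\kappa_i^{-2}$. Since $\|\Pi_i\varepsilon_i\|^2$ is a sum of $p$ terms $(e^\top\varepsilon_i)^2$, condition (C1$'$) and the Cauchy--Schwarz inequality show that $E\{(T_i^*)^2\}$ is uniformly bounded.

\emph{Design.} Inequality \eqref{eq:tau} holds with $\kappa_i$ in place of $c_0$. Hence $\tau_i=O(n^{-1})$ for fixed $i$, and by the Cauchy--Schwarz and Markov inequalities,
\[
\bar\tau^2\le\Big(m^{-1}\sum_i\kappa_i\tau_i\Big)\Big(m^{-1}\sum_i\kappa_i^{-1}\tau_i\Big)=O_p(n^{-1})\,O_p(\bar\tau).
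\]
As $\bar\tau$ is non-random, $\bar\tau=O(n^{-1})$. In particular, $\sum_i\tau_i^2\le(m\bar\tau)^2\to0$ holds automatically in the setting of Theorem~\ref{thm:cond}. Also, $E\|\bar s\|^2\le p\dot\phi\,m^{-2}\sum_i\tau_iE(\kappa_i^{-1})=O(N^{-1})$.

\emph{Limit laws for $\tilde\theta$.} The rest of the proof of Lemma~\ref{lem:exp} now applies with $T_i^*$ in place of $T_i$ and \eqref{eq:local} in place of Lemma~\ref{lem:det}. Section~\ref{sec:dist} uses Lemma~\ref{lem:clt} for all clusters in the conditional regime, and for the first $k$ clusters in the unconditional regime. In both cases the relevant $\kappa_i$ are bounded away from zero given $\dot b$. The residuals then have bounded fourth moments and variances bounded away from zero, which is all that the proof of Lemma~\ref{lem:clt} needs. So all the asserted conclusions hold for $\tilde\theta$.

\emph{Removing the modification.} By \eqref{eq:local} and Markov's inequality,
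\[
\max_i\|\tilde u_i\|^4\le(1+C_1)^2\tilde L^2\sum_i\tau_i^2(T_i^*)^2=O_p\Big(\sum_i\tau_i^2\Big)=o_p(1).
\]
With probability tending to one, therefore, $|x_{ij}^\top\tilde u_i|<r$ for all $i$ and $j$. On this event $Q=\tilde Q$ near $\tilde\theta$, so $\tilde\theta$ is a strict local maximizer of $Q$. The cumulant function $a$ is convex, so $Q$ is concave, and $\tilde\theta$ is its unique global maximizer $\hat\theta$. \qed

\end{document}
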